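\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\ms}{\mathsf}
\newcommand{\mr}{\mathrm}
\newcommand{\WF}{{\mathbf W_F}}
\newcommand{\IF}{{\mathbf I_F}}
\newcommand{\bF}{\breve F}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\af}{\mathrm{aff}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
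\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Hs}{\mathcal H^\sharp}
\newcommand{\vt}{\vartheta}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}

\begin{document}

\title[Non-singular representations of arbitrary length]{Hecke algebras of Langlands
parameters for non-singular representations of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field. Solleveld and Xu
identified its non-singular depth-zero representations of finite length with finite-length
modules of twisted affine Hecke algebras attached to Langlands parameters. We remove the
restriction on the length, for all $G$. For tame groups, and residual characteristic odd and
prime to the order of the Weyl group, we also remove the restriction on the depth. The algebras
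have to be changed: ours are deformations of crossed products, read off from the parameters
without any 2-cocycle. An example shows that the original algebras can fail even when there is
no obstruction on the cuspidal level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{Overview and main results.}\\
Let $F$ be a non-archimedean local field whose residue field $k$ has $q$ elements and
characteristic $p$. Let $G=\mc G(F)$ for a connected reductive $F$-group $\mc G$. The category
$\Rep(G)$ of smooth complex representations is a product of Bernstein blocks $\Rep(G)_{\mf s}$.
One would like to describe each block, with all its objects, in terms of Langlands parameters.

Solleveld and Xu achieved this for the objects of finite length in the category
$\Rep^0(G)_{ns}$ of representations with non-singular depth-zero cuspidal support. Their local
Langlands correspondence is derived from an equivalence \cite[Theorem 2]{SX}
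\begin{equation}\label{eq:SX}
\Rep^0_{\mr{fl}}(G)_{ns}\;\cong\;\bigoplus\nolimits_{\mf s^\vee\in\mf B^\vee(G)^0_{ns}}
\mr{Mod}_{\mr{fl}}\text{-}\mc H(\mf s^\vee,q^{1/2}).
\end{equation}
Here $\mf s^\vee$ runs over the inertial classes of depth-zero enhanced L-parameters whose
cuspidal support is trivial on $\mr{SL}_2(\C)$, and $\mc H(\mf s^\vee,q^{1/2})$ is the twisted
affine Hecke algebra of Aubert--Moussaoui--Solleveld \cite{AMS}. They left the case of arbitrary
length open, and pointed to 2-cocycles on the cuspidal level as a likely obstruction.

The closest later work is that of Abe and Ohara \cite{AO}. They describe a \emph{supercuspidal}
block by an Azumaya algebra, and for non-singular supercuspidals they compute its class from the
enhanced L-parameter. Mishra \cite{Mis} has lifted the bijection of \cite{SX} on
\emph{irreducible} representations to positive depth. Categorical correspondences with sheaves
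on stacks of parameters are studied in \cite{Zhu} for unramified groups, and in \cite{HSX} for
generic blocks of quasi-split groups.

We treat all objects of all non-singular depth-zero blocks. Let $\varphi:\WF\to{}^LL$ be a
discrete parameter for a Levi subgroup, and let $Y_\varphi$ be the variety of its unramified
twists, taken as homomorphisms rather than conjugacy classes. The component group $\mc W_\varphi$
of the stabilizer of $Y_\varphi$ acts on $Y_\varphi$. We deform the crossed product
$\mc O(Y_\varphi)\rtimes\mc W_\varphi$ by means of adjoint L-factors. The resulting algebra has
one block $\Hs(\mf s^\vee)$ for each inertial class $\mf s^\vee=[\varphi,\rho]$; see
\S\ref{par:def}.

\begin{thmintro}\label{thm:1} \textup{(\S\ref{par:depth0})}\\
For every connected reductive $F$-group there is a bijection $\mf s\leftrightarrow\mf s^\vee$
between the blocks of $\Rep^0(G)_{ns}$ and $\mf B^\vee(G)^0_{ns}$, together with equivalences
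\[
\Rep(G)_{\mf s}\;\cong\;\Hs(\mf s^\vee)\Mod ,
\]
such that:
\enuma{
\item They are compatible with parabolic restriction and induction.
\item They are compatible with twists by depth-zero characters of $G$.
\item The central character of the module attached to an irreducible $\pi$ gives the
L-parameter that \cite{Kal2,SX} attach to the cuspidal support of $\pi$.
}
\end{thmintro}

For tame groups we combine this with the reduction to depth zero of Dat and Fintzen \cite{DF}.
Let $\Rep(G)_{ns}$ be the product of the blocks whose reduction is non-singular, and define
$\mf B^\vee(G)_{ns}$ like $\mf B^\vee(G)^0_{ns}$ but with no condition on the depth.

\begin{thmintro}\label{thm:2} \textup{(\S\ref{par:depth})}\\
Suppose that $\mc G$ splits over a tame extension, and that $p$ is odd and does not divide the
order of the absolute Weyl group. Then
\[
\Rep(G)_{ns}\;\cong\;\prod\nolimits_{\mf s^\vee\in\mf B^\vee(G)_{ns}}\Hs(\mf s^\vee)\Mod .
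\]
\end{thmintro}

The change of algebras is necessary, and the cuspidal level does not account for all of it.

\begin{thmintro}\label{thm:3} \textup{(\S\ref{sec:ex})}\\
For odd $p$ there is an inner form $G$ of $\mr{GSpin}_4(F)$ with the following properties.
Every supercuspidal block of every Levi subgroup of $G$ is the module category of a commutative
ring. Yet some block of $\Rep^0(G)_{ns}$ is not equivalent to the module category of any of the
algebras $\mc H(\mf s^\vee,q^{1/2})$ for $G$.
\end{thmintro}

\textbf{Outline and strategy.}\\
In \cite{SX} the two sides are compared after localizing at a central character, which forces
finite length. We compare them globally. On the $p$-adic side we work with a whole
Deligne--Lusztig representation instead of its constituents. Its Hecke algebra turns out to be a
deformation of a quotient of the group algebra of a torus normalizer
(\S\ref{sec:DL} and \S\ref{sec:HG}). The method there is that of Howlett--Lehrer, Morris and
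Adler--Fintzen--Mishra--Ohara \cite{HL,Mor1,AFMO}; the new point is that it determines the
2-cocycle. In \S\ref{sec:HL} we pass to the Galois side, using Langlands duality for tori on the
level of cocycles (\S\ref{sec:tori}). This step is a version in families of Kaletha's treatment
of disconnected tori \cite[\S 8]{Kal3}. All the splittings that we need come from one case-free
statement, proved in Appendix \ref{sec:A}.

We use \cite[\S 2--\S 4]{SX} for background. The main theorems of \cite{SX} enter only in the
proof of Theorem \ref{thm:1}(c). Without them we obtain (c) up to a twist by an unramified
quadratic character of a torus.\\

\textbf{Open problems and outlook.}\\
The statement one would most like is Theorem \ref{thm:1} for all blocks. We do not treat
singular cuspidal supports. Our equivalences depend on choices, and we do not claim that they
produce the same enhancements as \cite{SX}. In positive depth we prove only the equivalence,
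and not the analogues of (a)--(c).

\section{Deligne--Lusztig representations and automorphisms}\label{sec:DL}

Let $\ms L$ be a connected reductive $k$-group with a maximal $k$-torus $\ms T$. Let $\vt$ be a
character of $\ms T(k)$ which is non-singular, that is, orthogonal to no coroot
\cite[5.15]{DL}. For a suitable sign, $R=\pm R_{\ms T}^{\ms L}(\vt)$ is a representation of
$\ms L(k)$. Put
\begin{equation}\label{eq:tilde}
\ms T_\ad=\ms T/Z(\ms L),\quad \tilde{\ms L}=\ms L\rtimes\ms T_\ad,\quad
\tilde{\ms T}=\ms T\times\ms T_\ad,\quad \tilde\vt=\vt\times 1 .
\end{equation}
The centre of $\tilde{\ms L}$ is isomorphic to $\ms T$, hence connected. Therefore $\tilde\vt$
is in general position, and $\tilde R=\pm R_{\tilde{\ms T}}^{\tilde{\ms L}}(\tilde\vt)$ is
irreducible and occurs once in the Gelfand--Graev representation \cite[5.16, 6.8, 10.7]{DL}.
The Deligne--Lusztig variety of $\tilde{\ms L}$ is the product of that of $\ms L$ with
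$\ms T_\ad(k)$. So $\tilde R$ is $R$, with $\ms T_\ad(k)$ acting through conjugation on the
variety.

Let $\ms D$ be a finite group of $k$-automorphisms of $(\ms L,\ms T,\vt)$ that contains all
those which come from $\ms L_\ad(k)$.

\begin{prop}\label{prop:omega}
There is a representation $\omega$ of $\ms D$ on the space of $R$ such that:
\enuma{
\item $\omega(d)R(g)\omega(d)^{-1}=R(d(g))$ for $d\in\ms D$ and $g\in\ms L(k)$.
\item $\omega=\tilde R$ on $\ms T_\ad(k)$. In particular $R(t)=\vt(t)\omega(\Ad\,t)$ for
$t\in\ms T(k)$.
\item The operators $R(n)\omega(\Ad\,n)^{-1}$, with $n$ running over representatives for
$N_{\ms L(k)}(\ms T)_\vt/\ms T(k)$, form a basis of $\End_{\ms L(k)}(R)$.
}
\end{prop}
\begin{proof}
The group $\ms D$ acts on both factors of $\tilde{\ms L}$, and it fixes $\tilde\vt$ and the class
of $\tilde R$. Choose a $k$-pinning of $\tilde{\ms L}$, and let $\ms A$ be the image of $\ms D$
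in the group of pinned automorphisms. The pinning gives an $\ms A$-invariant generic character
of the maximal unipotent subgroup, whose eigenspace in $\tilde R$ is a line. We extend
$\tilde R$ to $\tilde{\ms L}(k)\rtimes\ms A$ by letting $\ms A$ fix that line pointwise.

Let $\ms M$ be the stabilizer of $(\tilde{\ms T},\tilde\vt)$ in $\tilde{\ms L}(k)\rtimes\ms A$.
By Corollary \ref{cor:A}, $\tilde\vt$ extends to a character $\chi$ of $\ms M$. The
representation $\chi^{-1}\otimes\tilde R$ of $\ms M$ is trivial on $Z(\tilde{\ms L})(k)$, so it
factors through the image of $\ms M$ in $\mr{Aut}(\tilde{\ms L})$. That image contains $\ms D$,
since $\tilde{\ms L}(k)\to\ms L_\ad(k)$ is surjective. This defines $\omega$, and (a) and (b) hold.

The operators in (c) commute with $\ms L(k)$, and their number is $\dim\End_{\ms L(k)}(R)$
\cite[6.8]{DL}. Conjugation by $\omega(t)$, with $t\in\ms T_\ad(k)$, multiplies the operator for
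$n$ by $\vt(tnt^{-1}n^{-1})=\tilde\vt(ntn^{-1})^{-1}$. These characters of $\ms T_\ad(k)$ are
distinct, as $\tilde\vt$ is in general position. So the operators are linearly independent.
\end{proof}

Suppose now that $\ms T$ is elliptic in $\ms L$, and that $\ms L\ms U$ and $\ms L\bar{\ms U}$ are
opposite maximal parabolic $k$-subgroups of a connected reductive $k$-group $\ms G$. Assume that
$\ms D$ contains the image of $N_{\ms G(k)}(\ms T)_\vt$. For a representation $(\pi,V)$ of
$\ms G(k)$ put $\mc F(V)=\Hom_{\ms L(k)}(R,V^{\ms U(k)})$, and define $\bar{\mc F}$ with
$\bar{\ms U}$. Let $\Theta:\mc F\to\bar{\mc F}$ and $\bar\Theta:\bar{\mc F}\to\mc F$ be
$|\ms U(k)|^{1/2}$ times the averaging over $\bar{\ms U}(k)$ and over $\ms U(k)$. The group
$N_{\ms G(k)}(\ms T)_\vt$ acts on $\mc F\oplus\bar{\mc F}$ by
$n\cdot f=\pi(n)f\omega(\Ad\,n)^{-1}$, and $\ms T(k)$ acts by $\vt$.

Let $\Psi^+$ be the set of roots in $\ms U$ whose coroot is orthogonal to $\vt$. It is a positive
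system of the root system $\Psi=\pm\Psi^+$. Put $m=|\Psi^+|$.

\begin{lem}\label{lem:rank1}
\enuma{
\item If $m=0$, then $\bar\Theta\Theta=1$.
\item If $m>0$, let $n\in N_{\ms G(k)}(\ms T)$ represent the longest element of $W(\Psi)$. There
is a unique scalar multiple $r$ of $n$ such that $r^2=1$ and $\tau=\bar\Theta r$ satisfies
$(\tau-q^{m/2})(\tau+q^{-m/2})=0$. Moreover $\tau^2=\bar\Theta\Theta$.
}
\end{lem}
\begin{proof}
Apply \eqref{eq:tilde} to $\ms G$. The functor $\mc F$ is represented by
$I=\mr{ind}_{\ms L\ms U(k)}^{\ms G(k)}R$, which is the restriction of
$\pm R_{\tilde{\ms T}}^{\tilde{\ms G}}(\tilde\vt)$. Natural endomorphisms of $\mc F$ correspond to
elements of $\mc F(I)=\End_{\ms G(k)}(I)$. The formula for $n\cdot f$ also defines an action of
$\tilde{\ms T}(k)$ on $\mc F(I)$ and $\bar{\mc F}(I)$, and the $\tilde\vt$-eigenspace in
$\mc F(I)$ is $\End_{\tilde{\ms G}(k)}(I)$. Since $W(\Psi)$ fixes $\tilde\vt$, the operators
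$\Theta,\bar\Theta$ and $n$ preserve the $\tilde\vt$-eigenspaces. So $\bar\Theta\Theta$ and
$\bar\Theta n$ define $\tilde{\ms G}(k)$-endomorphisms of $I$. In the decomposition
$I=\bigoplus gR$ their diagonal blocks are $1$ and $0$, respectively. Their traces are therefore
$\dim I$ and $0$.

By \cite[5.13, 6.8]{DL}, $\dim\End_{\tilde{\ms G}(k)}(I)$ is the number of Frobenius-fixed
elements of $W(\Psi)$. This proves (a). The Frobenius-fixed part of the span of the roots of
$\ms G$ is a line, so for $m>0$ Frobenius is transitive on the simple roots of $\Psi$. Then only
$1$ and the longest element are fixed, and $I$ has two constituents for $\tilde{\ms G}(k)$. They
are the semisimple and the regular character of the series \cite[10.7]{DL}, and their degrees
satisfy $d_2=q^md_1$ \cite[8.4.8--8.4.9]{Car}.

The condition $r^2=1$ determines $r$ up to sign, and it gives $\tau^2=\bar\Theta\Theta$. The
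eigenvalues $a_1,a_2$ of $\tau$ satisfy $d_1a_1+d_2a_2=0$ and $d_1a_1^2+d_2a_2^2=d_1+d_2$. Hence
$(a_1,a_2)=\pm(q^{m/2},-q^{-m/2})$.
\end{proof}

\section{Tori and supercuspidal L-parameters}\label{sec:tori}

\subsection{Preliminaries}\

Let $\bF$ be the completion of the maximal unramified extension of $F$, with arithmetic
Frobenius $\sigma$. Let $\IF\subset\WF$ be the inertia group and $\Fr\in\WF$ a geometric
Frobenius element. Class field theory is normalized so that uniformizers correspond to geometric
Frobenius elements. Modules are left modules.

As in \cite{SX} we regard $\mc G$ as a rigid inner twist. This provides a finite cover
$\bar G^\vee\to G^\vee$ and a character $\zeta$ of $\pi_0(Z(\bar G^\vee)^+)$, where $+$ denotes
the preimage of the $\WF$-invariants. We only use that the pullback of $\zeta$ to
$Z(G^\vee_\Sc)^\WF$ is the Kottwitz invariant of $\mc G$. Here $G^\vee_\Sc$ is the dual group of
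$\mc G_\ad$.

Fix a finite Galois extension $F'/F$, with group $\Gamma$, that splits all tori below. Put
$\mc U=\mr{Res}_{F'/F}\mathbb G_m$ and identify $X_*(\mc T)$ with $\Hom_F(\mc U,\mc T)$, so that
$\gamma^{-1}\mu=\mu\circ\gamma$ for $\gamma\in\Gamma$. Let
$\kappa:\mc T(\bF)\to X_*(\mc T)_\IF$ be the Kottwitz homomorphism, and fix $b\in\mc U(\bF)$ with
$\kappa(b)=\mr{id}$. The map $\mu\mapsto\mu(b)$ identifies $X_*(\mc T)_\Gamma$ with the
$\sigma$-coinvariants of $\mc T(\bF)$ \cite{Kot}. We fix the sign of Kottwitz's isomorphisms by
letting a torsion class $\mu$ correspond to the cocycle $\sigma\mapsto\mu(b)^{-1}$. With the
opposite convention, $\zeta$ has to be replaced by $\zeta^{-1}$.

The group
\[
\mc K(\mc T)=\{(a,\mu)\in\mc T(\bF)\times X_*(\mc T): a\sigma(a)^{-1}=\mu(b)\}
\]
is functorial in $\mc T$, and it sits in an exact sequence
\begin{equation}\label{eq:K}
1\to T\to\mc K(\mc T)\to X_*(\mc T)\to X_*(\mc T)_\Gamma\to 0 .
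\end{equation}
We declare $T$ to be open in it. For $c\in Z^1(\WF,T^\vee)$, let $\theta_c$ be the character of
$T$ given by the local Langlands correspondence \cite{Yu}. The next lemma is a variant of the
chain-level pairing in \cite[\S A.3]{KS}.

\begin{lem}\label{lem:dual}
There is an isomorphism from $Z^1(\WF,T^\vee)$ to the group of continuous characters of
$\mc K(\mc T)$, natural in $\mc T$ and written $c\mapsto[(a,\mu)\mapsto f_{a,\mu}(c)]$, such that:
\enuma{
\item $f_{a,0}(c)=\theta_c(a)$.
\item $f_{a,\mu}(c)=\mu(t)$ if $c(w)=t\,w(t)^{-1}$ with $t\in T^\vee$.
\item $f_{a,\mu}(c)=\kappa(a)(z)$ if $c|_\IF=1$ and $c(\Fr)=z\in T^{\vee,\IF}$.
}
\end{lem}
\begin{proof}
The isocrystal $(F'\otimes_F\bF,b\sigma)$ has slope $1/[F':F]$. Its endomorphisms form a division
algebra of invariant $-1/[F':F]$ which contains $F'$. By the Weil--Shafarevich theorem the
normalizer of $F'^\times$ in it is the relative Weil group $\mb W_{F'/F}$, with our
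normalization. Each element $w$ has the form $a_w\gamma_w$, with $\gamma_w\in\Gamma$ and
$k_w:=(a_w,\mr{id}-\gamma_w)\in\mc K(\mc U)$. We have $k_{ww'}=k_w\gamma_w(k_{w'})$. Hence a
character $\chi$ of $\mc K(\mc T)$ gives a cocycle $c_\chi$ in
$T^\vee=\Hom(X_*(\mc T),\C^\times)$, by $c_\chi(w)(\mu)=\chi(\mu(k_w))$.

The character $(a,\mu)\mapsto\mu(t)$ gives the coboundary in (b). By \eqref{eq:K} we obtain a
natural map from the characters of $T$ to $H^1(\WF,T^\vee)$. For $\mc U$ it is the map of class
field theory. Every $\mc T$ embeds in a power of $\mc U$ and characters extend, so it is the
Langlands bijection for all $\mc T$. By the five lemma $\chi\mapsto c_\chi$ is bijective, and its
inverse satisfies (a) and (b).

Finally, $\kappa(a_w)$ is determined by the equation $(1-\sigma)\kappa(a_w)=\mr{id}-\gamma_w$ and
by its degree, which is the valuation of the reduced norm of $w$. So $\kappa(a_w)=0$ for
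$w\in\IF$ and $\kappa(a_\Fr)=\mr{id}$. This gives (c).
\end{proof}

\subsection{Non-singular pairs and their parameters}\label{par:pairs}\

Let $T^\vee\subset G^\vee$ be the pinned torus and put $W=W(G^\vee,T^\vee)^\IF$. From every
$W$-conjugacy class in $W\Fr$ choose an element $w_T\Fr$ which is elliptic in a $\WF$-stable
standard Levi subgroup $L^\vee$. Write $W(F)$ for its centralizer in $W$. It defines an $F$-torus
$\mc T$ dual to $T^\vee$, and a $\mc G(\bF)$-conjugacy class of embeddings $\mc T\to\mc G$ over
$\bF$. The images of the $F$-rational embeddings are the maximally unramified maximal tori of
$\mc G$. For such an embedding, $L^\vee$ is dual to the centralizer $\mc L$ of the split part of
$\mc T$.

Apply Proposition \ref{prop:A} to the connected group $(G^\vee_\Sc)^\IF$. It gives a lift
$\dot w_T$ in the derived group of the Levi subgroup corresponding to $L^\vee$. Define
$j:\WF\to{}^LL$ as the standard map on $\IF$, with $j(\Fr)=\dot w_T\Fr$. By ellipticity such a $j$
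is unique up to $T^\vee$-conjugacy, so it gives the L-embedding used in \cite{Kal2,SX}. Let
$N_j^\vee$ be the centralizer of $j(\WF)$ in $N_{G^\vee_\Sc}(T^\vee_\Sc)$. The proposition says:
\begin{equation}\label{eq:dualsplit}
\parbox{0.82\textwidth}{$N_j^\vee$ is an extension of $W(F)$ by $(T^\vee_\Sc)^\WF$, and every
character of $(T^\vee_\Sc)^\WF$ extends to its stabilizer in $N_j^\vee$.}
\end{equation}

Let $T_0\supset T_{0+}$ be the parahoric subgroup of $T$ and its pro-$p$ radical. Let
$\mc T_\Sc$ be the corresponding torus of $\mc G_\Sc$, and let $T'\subset T_0$ be generated by
$T_{0+}$ and the image of $T_{\Sc,0}$. A \emph{non-singular pair} $(\mc T,\vt)$ consists of a
rational embedding $\mc T\subset\mc G$ and a character $\vt$ of $T'/T_{0+}$ which is orthogonal
to no relative coroot of $(\mc L_{\bF},\mc T_{\bF})$. The extensions of such $\vt$ to $T$ are the
$F$-non-singular depth-zero characters of \cite{Kal2,SX}. Put
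\[
Y=\{cj: c\in Z^1(\WF,T^\vee),\ \theta_c|_{T'}=\vt\}.
\]
By Lemma \ref{lem:dual} this is a variety, with
$\mc O(Y)=\C[\mc K(\mc T)]/(t-\vt(t):t\in T')$. The preimage $\mc N$ of $W(F)_\vt$ in
$N_{\bar G^\vee}(\bar T^\vee)$ acts on $Y$ by conjugation.

Up to conjugacy, the points of the varieties $Y$ are precisely the discrete depth-zero parameters
$\varphi:\WF\to{}^LL$ for Levi subgroups \cite[Lemmas 3.1--3.2]{SX}. The torus $T^\vee$ can be
recovered from $(L^\vee,\varphi)$, as the centralizer of
$Z_{L^\vee}(\varphi(\IF))^\circ=T^{\vee,\IF,\circ}$.

Let $\breve\A$ be the apartment of $\mc T$ in the enlarged building of $\mc G$ over $\bF$. Choose
a vertex $y_0$ of the reduced apartment at which all non-divisible roots are roots of the
reductive quotient. Such vertices form one $\mc T_\ad(\bF)$-orbit. We identify $\breve\A$ with
$X_*(\mc T)_\IF\otimes\R$, so that $y_0=0$ and $a\in\mc T(\bF)$ translates by $\kappa(a)$. Then
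\begin{equation}\label{eq:sigma}
\sigma(v)=\sigma_0(v)-\lambda_\ad\qquad(v\in\breve\A),
\end{equation}
with $\sigma_0$ linear and $\lambda_\ad\in X_*(\mc T_\ad)$. The class
$\inv(\mc T)\in X_*(\mc T_\ad)_\Gamma$ of $\lambda_\ad$ has finite order and does not depend on
$y_0$. By moving $y_0$ we can use any representative $\lambda_\ad$.

The Frobenius $\sigma^\flat=\Ad(\lambda_\ad(b))\circ\sigma$ fixes $y_0$, so it defines the
quasi-split form. Thus $\inv(\mc T)$ lifts the Kottwitz invariant of $\mc G$. Let $N^\flat$ be
the group of $\sigma^\flat$-fixed elements of $N_{\mc G_\Sc}(\mc T_\Sc)(\bF)$ that fix $y_0$. By
Lang's theorem it is an extension of $W(F)$ by $T_{\Sc,0}$. Corollary \ref{cor:A} for the
reductive quotient at $y_0$ shows that
\begin{equation}\label{eq:padicsplit}
\vt\text{ extends to a character }\vt^\flat\text{ of }N^\flat_\vt .
\end{equation}

Let $\mf E$ be the set of $G$-conjugacy classes of rational embeddings of $\mc T$ in our class.
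Let $\mf E^\vee$ be the set of characters $\eta$ of $\pi_0(\bar T^{\vee,+})$ that extend $\zeta$.
The following is a form of the parametrization in \cite[\S 4]{Kal2}.

\begin{lem}\label{lem:match}
There is a $W(F)$-equivariant bijection $\mf E\to\mf E^\vee$ such that the pullback of $\eta$ to
$(T_\Sc^\vee)^\WF$ is $\inv(\mc T)$. Hence the $G$-conjugacy classes of non-singular pairs
correspond to the $G^\vee$-conjugacy classes of pairs $(Y,\eta)$.
\end{lem}
\begin{proof}
By Kottwitz's isomorphism, each of the two sets is empty or a torsor under
$\ker(H^1(F,\mc T)\to H^1(F,\mc G))$. Both map equivariantly to $H^1(F,\mc T_\ad)$, and we write
$\inv$ for both maps. In both cases the image consists of all lifts of the Kottwitz invariant of
$\mc G$. For $\mf E$, embed $\mc T$ in the quasi-split form with $\inv=0$, and twist by the given
lift. For $\mf E^\vee$, glue the lift and $\zeta$ along $Z(G^\vee_\Sc)^\WF$ to a character of a
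finite-index subgroup of $\bar T^{\vee,+}$, and extend it.

So there is an isomorphism of torsors that commutes with $\inv$. Any $w\in W(F)$ gives a map
$w-1:\mc T_\ad\to\mc T$, and on both sets $w\cdot x=x+(w-1)\inv(x)$. This is clear for
$\mf E^\vee$. For $\mf E$ it follows from $m\sigma(m)^{-1}=(\lambda_\ad-w\lambda_\ad)(b)$, where
$m\in N^\flat$ lifts $w$. Hence the isomorphism is $W(F)$-equivariant. The conjugacy classes in
the statement are the $W(F)$-orbits of pairs $(x,\vt)$.
\end{proof}

From now on we fix $(\mc T,\vt)$, the matching $(Y,\eta)$, and an extension
$\lambda\in X^*(\bar T^\vee)$ of $\eta$. In \eqref{eq:sigma} we take for $\lambda_\ad$ the image
of $\lambda$.

\subsection{Singular walls}\

A wall of $\breve\A$ determines a pair of opposite roots of the reductive quotient of $\mc G_\Sc$
at any of its points. Call the wall \emph{singular} if their coroots are orthogonal to $\vt$.
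For $\varphi=cj\in Y$, the group $J=Z_{G^\vee}(\varphi(\IF))^\circ$ is reductive with maximal
torus $T^{\vee,\IF,\circ}$. Let $\Phi\subset X^*(T^{\vee,\IF})=X_*(\mc T)_\IF$ be the set of
weights of $T^{\vee,\IF}$ on its root spaces. The coroots $\gamma^\vee$ of $J$ are linear
functions on $\breve\A$.

\begin{lem}\label{lem:walls}
The set $\Phi$ does not depend on $\varphi\in Y$. The singular walls are the hyperplanes
$\gamma^\vee=n$ with $\gamma\in\Phi$ and $n\in\Z$.
\end{lem}
\begin{proof}
Let $\beta$ be an absolute root of $\mc G$ which restricts to a non-divisible relative root $a$
over $\bF$. Let $\gamma$ be the image of $\beta^\vee$ in $X_*(\mc T)_\IF$. The walls in the
direction $a$ are the fixed hyperplanes of $v\mapsto s_av+n\gamma$, for $n\in\Z$. Their roots are
$\pm a$, unless $2a$ is a root and $n$ is odd, in which case they are $\pm2a$ \cite{KP}.

Let $\mu$ be the sum of the $\IF$-orbit of $\beta^\vee$, and let $e$ be the order of
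$\vt\circ\mr{Norm}\circ\mu$. The stabilizer of $\beta$ in $\IF$ acts via $\varphi$ on the root
space of $\beta^\vee$ by $\beta^\vee\circ c$. By the functoriality of the correspondence for tori,
this character is tame of order $e$. So $\gamma\in\Phi$ if and only if $e=1$. If $2a$ is not a
root, then $\mu=a^\vee$ and we are done.

Otherwise $\mu=(2a)^\vee$ and $a^\vee=2\mu$. There is a second orbit of coroots, with the same
sum $\mu$ and with image $2\gamma$. On such a root space the stabilizer acts by a tame character
of order $e$ times a quadratic character that comes from the pinning \cite[\S 1.3]{KS}. So
$2\gamma\in\Phi$ if and only if $e=2$. On the other hand, all walls in the direction $a$ are
singular if $e=1$, those with even $n$ if $e=2$, and none if $e>2$.
\end{proof}

Put $\A=\breve\A^\sigma$ and $Z=T^{\vee,\WF,\circ}=Z(L^\vee)^{\WF,\circ}$. Then $\A$ is a minimal
facet of the building of $L$ \cite[Lemma 3.4.3]{Kal1}, and its space of translations is
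$X^*(Z)\otimes\R$. We fix an inner product on $\breve\A$ that is invariant under $W$ and
$\sigma_0$. By non-singularity, every singular wall meets $\A$ in a hyperplane. Let $\mf H$ be
the set of these hyperplanes, and put
\[
q_H=q^{\#\{\text{singular walls containing }H\}}\qquad(H\in\mf H).
\]
Let $\Sigma$ be the set of open rays spanned by the $\gamma|_Z$ with $\gamma\in\Phi$. For
$\alpha\in\Sigma$ put $\Phi_\alpha^+=\{\gamma:\gamma|_Z\in\alpha\}$. This is a positive system of
the root system $\Phi_\alpha=\pm\Phi_\alpha^+$. Let $\nu_\alpha$ be the sum of its simple roots
and $w_\alpha$ the longest element of its Weyl group.

\begin{lem}\label{lem:H}
Frobenius permutes the simple roots of $\Phi_\alpha$ transitively. Let $\gamma$ be one of them.
There are two cases, in which the $H\in\mf H$ orthogonal to $\alpha$ are as follows.
\begin{itemize}
\item Type $A_1^m$: the hyperplanes $\gamma^\vee\in\Z$, with $q_H=q^m$.
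\item Type $A_2^m$: the hyperplanes $\gamma^\vee\in\Z$, with $q_H=q^{3m}$, and
$\gamma^\vee\in\frac12+\Z$, with $q_H=q^m$.
\end{itemize}
Consecutive hyperplanes differ by $\nu_\alpha/2$. Call those with $\gamma^\vee\in\Z$ special.
There is a point $o\in\A$ which lies on a special hyperplane $H_\alpha$ orthogonal to $\alpha$,
for every $\alpha\in\Sigma$.
\end{lem}
\begin{proof}
The sums over the Frobenius orbits of simple roots are linearly independent and lie in
$\R\alpha$. So there is only one orbit, which forces type $A_1^m$ or $A_2^m$. By
\eqref{eq:sigma}, coroots in one Frobenius orbit differ on $\A$ by integer constants. The list
now follows from Lemma \ref{lem:walls}, and $\gamma^\vee(\nu_\alpha)$ equals $2$, respectively
$1$. A parabolic $F$-subgroup with Levi factor $\mc L$ gives a Frobenius-stable basis of $\Phi$.
One coroot from each orbit in that basis gives linearly independent affine functions on $\A$.
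Let $o$ be a common zero.
\end{proof}

\section{The Hecke algebra of a non-singular pair}\label{sec:HG}

\subsection{Intertwining operators}\

Call $x\in\A$ generic if it lies only on walls that contain $\A$. The reductive quotient $\ms L$
of $\mc G_\Sc$ is the same at all generic points, and $\mc T_\Sc$ gives an elliptic maximal torus
$\ms T$ of it. So $R=\pm R_{\ms T}^{\ms L}(\vt)$ is cuspidal \cite[8.3]{DL}. Let $K_x$ be generated
by $G_{x,0+}$ and the image of $G_{\Sc,x,0}$. The kernel of $\ms L(k)\to K_x/G_{x,0+}$ is central
and killed by $\vt$, so $R$ is a representation of $K_x$. Put
\[
\mc F_x(V)=\Hom_{K_x}(R,V),\qquad \mc H_x=\End(\mc F_x)=\End_G(\mr{ind}_{K_x}^GR)^{\mr{op}}.
\]
The induction of $R$ to $G_{x,0}$ is the sum of the Deligne--Lusztig representations for the
extensions of $\vt$ to $T_0$. By the theory of depth-zero types \cite{MP,Mor2}, $\mc F_x$ is
therefore an equivalence
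\begin{equation}\label{eq:type}
\Rep(G)_{\mc T,\vt}\longrightarrow\mc H_x\Mod .
\end{equation}
Here $\Rep(G)_{\mc T,\vt}$ is the product of the blocks with cuspidal support in the
Deligne--Lusztig packets $\Pi(L,T,\theta)$ with $\theta|_{T'}=\vt$. Packets of non-conjugate data
are disjoint \cite[proof of Lemma 2.4]{SX}. So $\Rep^0(G)_{ns}$ is the product of the
$\Rep(G)_{\mc T,\vt}$ over the conjugacy classes of non-singular pairs.

Put
\[
N=N_G(\mc T)_\vt,\qquad \mc A=\C[N]/(t-\vt(t):t\in T'),\qquad E=\C^\times N\subset\mc A^\times .
\]
The group $N$ acts on $(\ms L,\ms T,\vt)$ through a finite quotient. Fix $\omega$ as in
Proposition \ref{prop:omega}. The formula $n\cdot f=\pi(n)f\omega(\Ad\,n)^{-1}$ defines
isomorphisms $n:\mc F_x\to\mc F_{nx}$, multiplicative in $n$. As $T'$ acts by $\vt$, they make
sense for $n\in E$. For generic $x,y$ let $e_y$ be the averaging over $G_{y,0+}$, and put
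\[
\Theta_{y,x}=[G_{y,0+}:G_{y,0+}\cap G_{x,0+}]^{1/2}\,e_y:\ \mc F_x\to\mc F_y .
\]
The index equals $q^d$, where $d$ is the number of walls of $\breve\A$ between $x$ and $y$.
Clearly $n\Theta_{y,x}=\Theta_{ny,nx}n$.

For $H\in\mf H$, the reflections in the singular walls containing $H$ generate a finite Weyl
group. Either side of $H$ determines a longest element in it. Let $n_H\in N$ be a representative
that comes from $G_\Sc$. It acts on $\A$ as the reflection in $H$. If $H$ is orthogonal to
$\alpha$, then its image in $W$ is $w_\alpha$.

\begin{lem}\label{lem:Theta}
\enuma{
\item Every $\Theta_{y,x}$ is invertible. If no $H\in\mf H$ separates $y$ from both $x$ and $z$,
then $\Theta_{z,y}\Theta_{y,x}=\Theta_{z,x}$.
\item There is a unique $r_H\in\C^\times n_H$ with $r_H^2=1$, such that
$\tau=\Theta_{x,r_Hx}r_H$ satisfies $(\tau-q_H^{1/2})(\tau+q_H^{-1/2})=0$ whenever $H$ is the only
element of $\mf H$ between $x$ and $r_Hx$. We have $nr_Hn^{-1}=r_{nH}$ for all $n\in E$.
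}
\end{lem}
\begin{proof}
(a) Suppose first that no wall at all separates $y$ from both $x$ and $z$. The Iwahori
decomposition gives $G_{y,0+}=(G_{y,0+}\cap G_{z,0+})(G_{y,0+}\cap G_{x,0+})$. So
$e_ze_ye_x=e_ze_x$, and the formula holds.

Next let $y,y'$ lie in adjacent facets, on the two sides of a hyperplane $H$ of $\A$. Let $h$ be a
general point of their common face. Apply Lemma \ref{lem:rank1} to the reductive quotient at $h$,
acting on $V^{G_{h,0+}}$. It shows that $\Theta_{y,y'}\Theta_{y',y}$ is invertible, and equal to
$1$ if $H\notin\mf H$. Hence all the operators $\Theta$ are invertible.

In general we use induction on the number of walls between $y$ and $z$. Choose $y'$ and $H$ as
above, with $H$ between $y$ and $z$. It suffices to show that
$\Theta_{y',y}\Theta_{y,x}=\Theta_{y',x}$. If $H$ does not separate $x$ from $y$, this is the first
case. Otherwise $H\notin\mf H$ and $\Theta_{y,x}=\Theta_{y,y'}\Theta_{y',x}$, so it follows from
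$\Theta_{y',y}\Theta_{y,y'}=1$.

(b) For one $x$ adjacent to $H$, Lemma \ref{lem:rank1} gives a unique such element $r$. Let $x'$ be
another point as in the statement. After conjugating by $r$ we may assume that $x'$ and $x$ lie on
the same side of $H$. By (a),
\[
\Theta_{x',x}\Theta_{x,rx}\,r=\Theta_{x',rx}\,r=\Theta_{x',rx'}\Theta_{rx',rx}\,r
=\Theta_{x',rx'}\,r\,\Theta_{x',x}.
\]
So the operators $\tau$ for $x$ and $x'$ are conjugate. The last claim follows from uniqueness.
\end{proof}

A braid relation says that a certain word conjugates one simple reflection to another. By (b) it
is therefore satisfied by the $r_H$. So the $r_H$ generate a normal subgroup $W_\af$ of $E$, which
maps isomorphically to the affine Weyl group of $\mf H$. Fix a generic $x$, and let
$\Omega\subset E$ be the stabilizer of the $\mf H$-chamber of $x$. Then $E=W_\af\rtimes\Omega$.
Let $\mc A_\Omega$ be the span of $\Omega$ in $\mc A$.

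\begin{thm}\label{thm:IM}
The operators $\tau_n=\Theta_{x,nx}\,n$, with $n$ running over representatives for $N/T'$, form a
basis of $\mc H_x$. They give an isomorphism
$\mc H_x\cong\mc H(W_\af,q_H)\rtimes\mc A_\Omega$, where $\mc H(W_\af,q_H)$ is the
Iwahori--Hecke algebra with parameters $q_H$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:Theta}, $\tau_n\tau_{n'}=\tau_{nn'}$ when the lengths with respect to $\mf H$ add
up, and the quadratic relations hold. It remains to see that the $\tau_n$ form a basis. We argue
as in \cite[\S 4]{Mor1}.

The algebra $\mc H_x$ is a sum of intertwining spaces indexed by the double cosets $K_xgK_x$, and
$\tau_n$ belongs to $K_xnK_x$. Let $\tilde N$ be the stabilizer of $\A$ in $N_G(L)$. Suppose that
$g$ intertwines $R$. By the Bruhat decomposition we may assume, up to $L_{x,0}\subset\tilde N$ on
both sides, that $g$ preserves an apartment of $L$ containing $\A$. The image of
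$G_{x,0}\cap G_{gx,0+}$ in the reductive quotient at $x$ is the unipotent radical of a parabolic
subgroup, so it is trivial by cuspidality. The same holds with $x$ and $gx$ exchanged. Thus the
same walls pass through $x$ and $gx$, and $g\in\tilde N$.

For $g\in\tilde N$ we have $G_{x,0+}G_{gx,0+}\subset\bar UL_{x,0+}U$ for a suitable parabolic
subgroup $LU$. Since $\bar ULU\cap N_G(L)=L$, it follows that
$K_xgK_x\cap\tilde N=(K_x\cap L)g$. The intertwining space of this double coset is
$\Hom_{\ms L(k)}(R,{}^gR)$. By \cite[6.8]{DL} it vanishes unless the coset contains an element
that fixes $(\ms T,\vt)$. Maximally unramified tori with the same reduction are
$L_{x,0+}$-conjugate \cite[\S 2.2]{DeB}, so then the coset contains some $n\in N$. In that case
the space has dimension $\dim\End_{\ms L(k)}(R)$. By Proposition \ref{prop:omega}(c), the operators
$\tau_{n_0n}=\tau_{n_0}\tau_n$ with $n_0\in(N\cap K_x)/T'$ form a basis of it.
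\end{proof}

\subsection{The Bernstein presentation}\

Let $P$ be any parabolic subgroup of $G$ with Levi factor $L$. It defines a positive system
$\Sigma^+\subset\Sigma$, with set of simple rays $\Delta$. Let $E^+$ be the stabilizer of
$\Sigma^+$ in $E$, and $\mc A^+$ its span. Let $\mc A_T$ be the span of $T$, and let $\mc A_\loc$ be
the localization of $\mc A$ at the non-zero-divisors of $\mc A_T$.

For $\alpha\in\Sigma$ put $r_\alpha=r_{H_\alpha}$, and let $W_0$ be generated by these elements.
Put $X_\alpha=r_{H'}r_\alpha\in\mc A_T$, where $H'=H_\alpha+\nu_\alpha/2$. In the types $A_1^m$ and
$A_2^m$ we define, respectively,
\begin{equation}\label{eq:c}
c_\alpha=\frac{1-q^{-m}X_\alpha}{1-X_\alpha},\qquad
c_\alpha=\frac{(1-q^{-2m}X_\alpha)(1+q^{-m}X_\alpha)}{1-X_\alpha^2}.
\end{equation}
Take $x$ close to $o$, with $x-o$ strictly dominant for $\Sigma^+$.

\begin{prop}\label{prop:B}
There is an embedding $\mc H_x\to\mc A_\loc$ such that
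\[
\tau_n\mapsto n\quad(n\in E^+,\ no-o\text{ dominant}),\qquad
\tau_{r_\alpha}\mapsto q_{H_\alpha}^{1/2}\big(1-c_\alpha(1-r_\alpha)\big)\quad(\alpha\in\Delta).
\]
Its image $\mc H$ equals $\sum_{v\in W_0}\tau_v\mc A^+$.
\end{prop}
\begin{proof}
Divide $\A$ by the directions that lie in all $H\in\mf H$. Let $\hat W$ be the group of
isometries of the quotient that preserve $\mf H$ and the $q_H$. By Lemma \ref{lem:H}, it is the
semidirect product of a lattice and the stabilizer of $o$. That stabilizer is $W_0$ extended by
diagram automorphisms. Write $\hat W=W_\af\rtimes\hat\Omega$. For
$\mc H(W_\af,q_H)\rtimes\hat\Omega$, the asserted embedding $\iota$ is given by the Bernstein
presentation and the intertwining elements of \cite[\S 3 and \S 5]{Lus}.

The formulas show that $\iota$ respects the grading by $\hat\Omega$. So
$\iota(\tau_\epsilon)=u_\epsilon\epsilon$ for $\epsilon\in\hat\Omega$, where $u_\epsilon$ lies in
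the localization of $\C[W_\af]$. That localization is a subalgebra of $\mc A_\loc$, and
$e\in\Omega$ acts on it through its image $\bar e\in\hat\Omega$. Hence
$\tau_v\tau_e\mapsto\iota(\tau_v)u_{\bar e}\,e$, for $v\in W_\af$ and $e\in\Omega$, is an algebra
homomorphism. It is graded by $\Omega/\C^\times$. In each degree, injectivity and the other claims
follow from those for $\iota$.
\end{proof}

Let $Q=MU\supset P$ be a parabolic subgroup, with $M\supset L$. Everything above applies to $M$,
with $\mc G_\Sc$ replaced by the preimage of $\mc M$ and with the same $R,\omega,o,x$. The elements
$r_H$ for $M$ are among those for $G$, because they are computed in the same reductive quotients.
So $\mc H^M\subset\mc H$. Let $r_Q$ be the normalized Jacquet functor.

\begin{lem}\label{lem:Jac}
The projection $\mc F_x(V)\to\mc F^M_x(r_QV)$ is an isomorphism of $\mc H^M$-modules.
\end{lem}
\begin{proof}
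It is bijective because depth-zero types are covers \cite{Mor2}, \cite[7.9]{BK}. Write
$G_{x,0+}=U_xM_{x,0+}\bar U_x$. Call $n\in N\cap M$ positive if $nU_xn^{-1}\subset U_x$ and
$n\bar U_xn^{-1}\supset\bar U_x$. For such $n$, averaging over $\bar U_x$ fixes $\mc F_{nx}(V)$,
and averaging over $U_x$ is invisible in $r_QV$. The normalizing constants of $\tau_n$ and
$\tau_n^M$ differ by $[U_x:nU_xn^{-1}]^{1/2}=\delta_Q(n)^{-1/2}$. So the projection intertwines
$\tau_n$ with $\tau_n^M$.

Let $z\in Z(M)$ contract $U$. For $n\in E^+$ coming from $M$ and dominant for $M$, the element
$nz^i$ is positive and dominant for $G$ when $i$ is large. For $\alpha\in\Delta$ coming from $M$,
the element $r_\alpha z^i$ is positive for large $i$, and
$\tau_{r_\alpha z^i}=\tau_{r_\alpha}z^i$ in both algebras. These elements and their inverses
generate $\mc H^M$.
\end{proof}

\section{Hecke algebras for supercuspidal L-parameters of Levi subgroups}\label{sec:HL}

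\subsection{Definition}\label{par:def}\

Let ${}^LL$ be a Levi factor of a parabolic subgroup ${}^LP$ of ${}^LG$. Let
$\varphi:\WF\to{}^LL$ be a discrete parameter of any depth, and put $Z=Z(L^\vee)^{\WF,\circ}$.
For $z\in Z$, let $z\varphi$ be the parameter that equals $\varphi$ on $\IF$ and sends $\Fr$ to
$z\varphi(\Fr)$. Define
\[
Y_\varphi=\{z\varphi:z\in Z\}\cong Z,\qquad
\mc W_\varphi=\pi_0\big(\{g\in\bar G^\vee:gY_\varphi g^{-1}=Y_\varphi\}\big).
\]
An element $g$ that stabilizes $Y_\varphi$ centralizes $\varphi(\IF)$, and it normalizes $Z$ and
$L^\vee=Z_{G^\vee}(Z)$. The identity component of the stabilizer maps onto $Z$ and acts trivially.
So the finite group $\mc W_\varphi$ acts on $Y_\varphi$. The kernel of this action is the
component group $\pi_0(S_\varphi^{L,+})$ of the centralizer of $\varphi$ in $\bar L^\vee$.

Put $J=Z_{G^\vee}(\varphi(\IF))^\circ$. For an open ray $\alpha\subset X^*(Z)\otimes\R$, let
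$\mf j_\alpha$ be the sum of the weight spaces of $Z$ in $\mr{Lie}(J)$ with weight in $\alpha$.
Define $\Sigma=\{\alpha:\mf j_\alpha\neq0\}$, and $\Sigma^+\supset\Delta$ by means of $P^\vee$.
In depth zero this agrees with the earlier notation. For $\psi\in Y_\varphi$ put
\[
p_\alpha(\psi)=\det(1-q^{-1}\psi(\Fr)\mid\mf j_\alpha),\qquad
d_\alpha(\psi)=\det(1-\psi(\Fr)\mid\mf j_\alpha).
\]
These are the inverses of the values at $1$ and $0$ of an L-factor.

Since $\varphi$ is discrete, $J\cap L^\vee$ is a torus \cite[Lemma 4.1.3]{Kal2}. As in Lemma
\ref{lem:H}, $\mf j_{\pm\alpha}$ generate a Lie algebra of type $A_1^m$ or $A_2^m$, whose $m$ or
$2m$ simple roots are permuted cyclically. Let $X_\alpha^\vee(\psi)$ be the eigenvalue of
$\psi(\Fr)^m$, respectively $\psi(\Fr)^{2m}$, on the simple root spaces. In type $A_2^m$,
$\psi(\Fr)^m$ acts on the highest root spaces by $-X^\vee_\alpha(\psi)$. Therefore
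\begin{equation}\label{eq:cvee}
\parbox{0.82\textwidth}{$p_\alpha$ and $d_\alpha$ are the numerator and the denominator in
\eqref{eq:c}, with $X_\alpha$ replaced by $X_\alpha^\vee$.}
\end{equation}
If $d_\alpha(\psi)=0$, then the $\psi(\Fr)$-fixed vectors in $\mf j_{\pm\alpha}$ generate a copy of
$\mf{sl}_2$. Let $s_{\alpha,\psi}\in\bar G^\vee$ be a Weyl element of the corresponding subgroup.
It fixes $\psi$ and represents $w_\alpha$. The zero set of $d_\alpha$ is a disjoint union of cosets
$D$ of $(\ker\alpha)^\circ\subset Z$. The class $s_D\in\mc W_\varphi$ of $s_{\alpha,\psi}$ is the
same for all $\psi\in D$. Let $h_D\in\mc O(Y_\varphi)$ generate the ideal of $D$.

We define $\Hs(\varphi)$ as the subalgebra of $\C(Y_\varphi)\rtimes\mc W_\varphi$ generated by
\begin{itemize}
\item $\mc O(Y_\varphi)\rtimes\mc W_\varphi^+$, where $\mc W^+_\varphi$ is the stabilizer of
$\Sigma^+$;
\item the elements $p_\alpha h_D^{-1}(1-s_D)$, for $\alpha\in\Delta$ and $D$ a component of
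$\{d_\alpha=0\}$.
\end{itemize}
The $s_D$ act on $X^*(Z)\otimes\R$ as reflections that preserve $\Sigma$. Hence $\mc W_\varphi$ is
generated by $\mc W_\varphi^+$ and the $s_D$ with $\alpha\in\Delta$, and another $P^\vee$ gives a
conjugate subalgebra.

The set $\mf B^\vee(G)_{ns}$ consists of the conjugacy classes $\mf s^\vee$ of pairs
$(Y_\varphi,\rho)$, where $\rho$ is an irreducible representation of $\pi_0(S_\varphi^{L,+})$ on
which $Z(\bar G^\vee)^+$ acts by $\zeta$. The Levi subgroup is then relevant for $G$
\cite[Lemma 4.2]{SX}. Let $e_{\mf s^\vee}$ be the sum of the central idempotents of the
$\mc W_\varphi$-conjugates of $\rho$, and put
\[
\Hs(\mf s^\vee)=e_{\mf s^\vee}\Hs(\varphi).
\]
A central localization of this algebra is $e_{\mf s^\vee}(\C(Y_\varphi)\rtimes\mc W_\varphi)$,
whose centre is a field. So $\Hs(\mf s^\vee)$ is indecomposable.

\subsection{Comparison of 2-cocycles}\

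We return to $(\mc T,\vt)$, $(Y,\eta)$ and $\lambda$. Let $\mc A^\vee$ be the algebra spanned by
symbols $fge_\lambda$, linear in $f$. Here $g\in\mc N$ has some image $w\in W(F)_\vt$, and
$f\in\mc O(Y)$ satisfies
\begin{equation}\label{eq:weight}
f(t\psi t^{-1})=(w\lambda-\lambda)(t)f(\psi)\qquad(t\in T^\vee).
\end{equation}
The relations and the product are
\[
f\,gt\,e_\lambda=\lambda(t)\,fge_\lambda\quad(t\in\bar T^\vee),\qquad
(fge_\lambda)(f'g'e_\lambda)=f\,g(f')\,gg'e_\lambda .
\]

\begin{prop}\label{prop:xi}
There is an isomorphism $\xi:\mc A\to\mc A^\vee$ of $W$-graded algebras that sends $t\in T$ to the
function $cj\mapsto\theta_c(t)$.
\end{prop}
\begin{proof}
Let $w\in W(F)_\vt$, let $m\in N^\flat$ lift it, and let $a\in\mc T(\bF)$. By the definition of
$\sigma^\flat$, the element $am$ is fixed by $\sigma$ if and only if
$(a,w\lambda-\lambda)\in\mc K(\mc T)$. By \eqref{eq:K}, such an $a$ exists if and only if
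$w\eta=\eta$. By \eqref{eq:dualsplit}, the pullback of $\lambda$ to $(T_\Sc^\vee)^\WF$ extends to a
character $\lambda^\flat$ of its stabilizer in $N_j^\vee$. For $n=am\in N$ choose a lift
$g\in N_j^\vee$ of $w$, and put
\begin{equation}\label{eq:xi}
\xi(n)=\vt^\flat(m)\,\lambda^\flat(g)^{-1}f_{a,w\lambda-\lambda}\,g\,e_\lambda ,
\end{equation}
with $\vt^\flat$ from \eqref{eq:padicsplit}. Condition \eqref{eq:weight} holds by Lemma
\ref{lem:dual}(b). The expression does not depend on $g$. It does not depend on $m$ either,
because $f_{t,0}=\vt(t)$ on $Y$ for $t\in T'$.

Conjugation by $g$ sends $cj$ to $w(c)j$. So $g(f_{a',\mu'})=f_{w(a'),w\mu'}$, by the naturality
in Lemma \ref{lem:dual}. Since $ama'm'=a\,w(a')\,mm'$, the map $\xi$ is multiplicative. Finally,
the $f_{a,w\lambda-\lambda}$ with $a$ taken modulo $T'$ form a basis of the functions that satisfy
\eqref{eq:weight}. Hence $\xi$ is bijective in each degree $w$.
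\end{proof}

\subsection{Comparison of reflections}\

The definitions of $X_\alpha^\vee,p_\alpha,d_\alpha$ and $s_{\alpha,\psi}$ make sense on all of $Y$.

\begin{prop}\label{prop:refl}
There is a character $\delta:E\to\{\pm1\}$, trivial on the maximal compact subgroup of $T$, such
that the isomorphism $\xi'(n)=\delta(n)\xi(n)$ satisfies, for all $\alpha\in\Sigma$:
\enuma{
\item $\xi'(X_\alpha)=X_\alpha^\vee$, and hence $\xi'(c_\alpha)=p_\alpha/d_\alpha$.
\item If $d_\alpha(\psi)=0$, then $\xi'(r_\alpha)=fs_{\alpha,\psi}e_\lambda$ with $f$ invertible
and $f(\psi)=1$.
}
\end{prop}
\begin{proof}
Let $H\in\mf H$ be orthogonal to $\alpha$ and put $w=w_\alpha$. For $\psi$ with $d_\alpha(\psi)=0$,
write $\xi(r_H)=fs_{\alpha,\psi}e_\lambda$ and put $v_H(\psi)=f(\psi)$. This is well defined,
because $s_{\alpha,\psi}$ is unique up to a torus in $\bar T^{\vee,+}$, on which $\lambda$ is
trivial. That torus contains $s_{\alpha,\psi}^2$, so $r_H^2=1$ gives $v_H(\psi)=\pm1$. If
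$\xi(n)=f'ge_\lambda$, then evaluation of $nr_H=r_{nH}n$ at $g\psi g^{-1}$ gives
\begin{equation}\label{eq:vinv}
v_{nH}(g\psi g^{-1})=v_H(\psi).
\end{equation}
The case $n=1$ shows that $v_H$ is invariant under conjugation by $T^\vee$.

We claim that $\xi(X_\alpha)/X_\alpha^\vee$ is constant, and that $v_H$ is constant when $H$ is
special. The $n_H$ come from $G_\Sc$ and the $s_{\alpha,\psi}$ from $G^\vee_\Sc$, so these
functions depend only on $\psi$ modulo $Z(G^\vee)$. We may thus assume that $\mc G=\mc G_\Sc$ and
$\bar G^\vee=G^\vee_\Sc$. Then $T'=T_0$, and $X_*(\mc T)_\IF$ is torsion-free. By Lemma
\ref{lem:dual}, any two points of $Y$ are, up to $T^\vee$-conjugacy, of the form $\psi_0$ and
$\psi_1=z\psi_0$ with $z\in T^{\vee,\IF}$. Twisting by $z$ multiplies both $\xi(X_\alpha)$ and
$X_\alpha^\vee$ by $\nu_\alpha(z)$. This proves the first claim.

Let $H$ be special, let $h\in H$, and suppose that $d_\alpha(\psi_0)=d_\alpha(\psi_1)=0$. Write
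$n_H=am$ as in \eqref{eq:xi}. It fixes $h$, so $\kappa(a)=h-wh\in\Z\Phi_\alpha$. Let $J_\alpha$ be
the simply connected cover of the subgroup of $J$ generated by the root groups for $\Phi_\alpha$,
and let $S_\alpha$ be its maximal torus. Since $H$ is special, $h$ defines a character of
$S_\alpha$. Twisting by an element of $\bigcap_{\gamma\in\Phi_\alpha}\ker\gamma$ changes neither
$s_{\alpha,\psi}$ nor $f(\psi)$. So we may assume that $z$ comes from $S_\alpha$.

Let $\phi$ be the automorphism of $J_\alpha$ induced by $\psi_0(\Fr)$. The elements
$s_{\alpha,\psi_i}$ lift to $s_0$ and $s_1=ts_0$ in $J_\alpha$, with $t\in S_\alpha$. These lifts
are fixed by $\phi$ and by $\Ad(z)\circ\phi$, respectively. Hence $\phi(t)t^{-1}=w(z)z^{-1}$. By
\eqref{eq:sigma}, $\sigma(h)=h$ means that $\lambda(u)=h(\phi(u)u^{-1})$ for $u\in S_\alpha$.
Therefore
\[
\lambda(w(t))=h\big(z\,w(z)^{-1}\big)=\kappa(a)(z).
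\]
Now $s_1e_\lambda=\lambda(w(t))s_0e_\lambda$, and Lemma \ref{lem:dual}(c) gives
\[
v_H(\psi_1)=\kappa(a)(z)\,\lambda(w(t))^{-1}v_H(\psi_0)=v_H(\psi_0).
\]
This proves the second claim.

For $H'=H+\nu_\alpha/2$ we have $v_{H'}=\xi(X_\alpha)v_H$. So every $v_H$, special or not, takes a
constant value $\delta_H$ on $\{X_\alpha^\vee=1\}$. By \eqref{eq:vinv}, $r_H\mapsto\delta_H$ is an
$E$-invariant character of $W_\af$. We extend it trivially on $\Omega$. Then (b) holds. Moreover
$\xi'(X_\alpha)=1$ wherever $X_\alpha^\vee=1$, which gives (a).
\end{proof}

Via $\xi'$ we regard $\mc H$ as a subalgebra of the localization of $\mc A^\vee$. Fix
$\varphi\in Y$. Let $C$ be its connected component in $Y$, with idempotent $1_C\in\mc O(Y)$. The
stabilizer of $Y_\varphi$ in $\bar G^\vee$ normalizes $T^\vee$ (see \S\ref{par:pairs}), so it lies
in $\mc N$. Its intersection with $\bar T^\vee$ gives a normal abelian subgroup
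$\mc W_T\subset\mc W_\varphi$. This subgroup acts on $Y_\varphi$ by translations, with kernel
$\pi_0(\bar T^{\vee,+})$. Let $e\in\C[\mc W_T]$ be the idempotent of the character $\lambda$. Let
$e_\eta$ be the idempotent of $\eta$, and $e_{[\eta]}$ the sum of its $\mc W_\varphi$-conjugates.

\begin{prop}\label{prop:slice}
Restriction of functions to $Y_\varphi$ gives an isomorphism
$1_C\mc H1_C\cong e\Hs(\varphi)e$. Moreover
$\Hs(\varphi)\,e\,\Hs(\varphi)=e_{[\eta]}\Hs(\varphi)$.
\end{prop}
\begin{proof}
The torus $Z$ maps onto the identity component of $H^1(\WF,T^\vee)$. So $C$ is the
$\bar T^\vee$-variety induced from $Y_\varphi$ and its stabilizer. Every element of $\mc N$ that
stabilizes $C$ can be adjusted by $\bar T^\vee$ so that it stabilizes $Y_\varphi$. It follows that
$fge_\lambda\mapsto f|_{Y_\varphi}\,g\,e$ is an isomorphism
\[
1_C\mc A^\vee1_C\longrightarrow e\big(\mc O(Y_\varphi)\rtimes\mc W_\varphi\big)e .
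\]
It extends to the localizations. The $r_\alpha$ commute with $1_C$, because $d_\alpha$ has a zero
on $C$. By Propositions \ref{prop:B} and \ref{prop:refl}, the image of $1_C\mc H1_C$ is generated by
\begin{equation}\label{eq:gens}
e\big(\mc O(Y_\varphi)\rtimes\mc W_\varphi^+\big)e\quad\text{and}\quad
p_\alpha d_\alpha^{-1}(e-r_\alpha)\quad(\alpha\in\Delta).
\end{equation}

Put $\mc B=\mc O(Y_\varphi)\rtimes\mc W_T$ and
$\mc B_\alpha=\mc B+\sum_D\mc B\,p_\alpha h_D^{-1}(1-s_D)$. Since $s_D$ fixes $D$ pointwise,
$\mc B_\alpha$ is a $\mc B$-bimodule. It commutes with $e_\eta$, and $\mc W_\varphi^+$ permutes the
$\mc B_\alpha$ with $\alpha\in\Delta$. So $\Hs(\varphi)$ is spanned by the products
$\mc B_{\alpha_1}\cdots\mc B_{\alpha_l}\mc B\mc W_\varphi^+$.

Two characters of $\mc W_T$ that extend $\eta$ differ by the restriction of a character of $Z$.
Their idempotents are then conjugate under a unit of $\mc O(Y_\varphi)$. Hence
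$e_\eta\in\mc Be\mc B$, which gives the second statement. It also shows that $e\Hs(\varphi)e$ is
generated by the first algebra in \eqref{eq:gens} and the spaces $e\mc B_\alpha e$.

It remains to compute $e\mc B_\alpha e$. For a rational function $u$ we have $eue=\bar ue$, where
$\bar u$ is the average over $\mc W_T$. By Proposition \ref{prop:refl}(b), $r_\alpha=fs_De$ for a
unit $f$ with $f|_D=1$. For $u\in h_D^{-1}\mc O(Y_\varphi)$ this gives
\[
e\,u(1-s_D)\,e=\overline{u(1-f^{-1})}\,e+\overline{uf^{-1}}\,(e-r_\alpha).
\]
The first coefficient is regular. The components $D$ are disjoint and $d_\alpha$ has simple zeros,
so $\sum_Dh_D^{-1}\mc O(Y_\varphi)=d_\alpha^{-1}\mc O(Y_\varphi)$. The functions $p_\alpha$ and
$d_\alpha$ are $\mc W_T$-invariant. Hence $e\mc B_\alpha e$ is spanned over
$\mc O(Y_\varphi)^{\mc W_T}$ by $e$ and $p_\alpha d_\alpha^{-1}(e-r_\alpha)$, in agreement with
\eqref{eq:gens}.
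\end{proof}

\section{Equivalences of categories}

\subsection{Depth zero}\label{par:depth0}\

\begin{proof}[Proof of Theorem \ref{thm:1}]
By \eqref{eq:type} and Proposition \ref{prop:B}, $\Rep(G)_{\mc T,\vt}\cong\mc H\Mod$. The group $E$
permutes the components of $Y$ through $W(F)_{\vt,\eta}$, and $E^+$ has the same orbits. The
idempotents $1_C$ and $1_{C'}$ are conjugate in $\mc H$ if $C,C'$ lie in one orbit, and
$1_C\mc H1_{C'}=0$ otherwise. Choose one point $\varphi$ for each orbit. Proposition
\ref{prop:slice} gives
\begin{equation}\label{eq:main}
\Rep(G)_{\mc T,\vt}\;\cong\;\prod\nolimits_\varphi e_{[\eta]}\Hs(\varphi)\Mod .
\end{equation}
Now let $(\mc T,\vt)$ run over the conjugacy classes of non-singular pairs. By Lemma
\ref{lem:match}, $(Y_\varphi,\eta)$ then runs once over all conjugacy classes of such pairs with
$\varphi$ of depth zero and $\eta$ extending $\zeta$. The idempotent $e_{[\eta]}$ is the sum of the
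$e_{\mf s^\vee}$ for the classes $\mf s^\vee=[\varphi,\rho]$ such that $\rho$ contains $\eta$. So
every $\mf s^\vee\in\mf B^\vee(G)^0_{ns}$ occurs exactly once. The categories
$\Rep(G)_{\mf s}$ and $\Hs(\mf s^\vee)\Mod$ are the indecomposable factors of the two sides, so
they are matched bijectively.

(a) Let $Q=MU\supset P$. The restriction of $\xi'$ gives \eqref{eq:main} for $M$, and
$\Hs_M(\varphi)\subset\Hs(\varphi)$. By Lemma \ref{lem:Jac}, $r_Q$ followed by projection to a block
$\mf s_M$ corresponds to the restriction functor $V\mapsto e_{\mf s_M^\vee}V$. Take right and left
adjoints, using Bernstein's second adjointness. Then normalized induction along $Q$ corresponds
to $\Hom_{\Hs_M(\varphi)}(\Hs(\varphi),-)$, and along the opposite of $Q$ it corresponds to
$\Hs(\varphi)\otimes_{\Hs_M(\varphi)}-$.

(b) Let $\chi$ be a depth-zero character of $G$ in the sense of \cite[\S 2]{SX}. It is trivial on
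the image of $G_\Sc$ and on $K_x$, and it comes from some $c\in Z^1(\WF,Z(G^\vee))$. We have
$\mc F_x(\chi\otimes V)=\mc F_x(V)$, with $\tau_n$ multiplied by $\chi(n)$. As $\chi(n_H)=1$, this is
the automorphism $n\mapsto\chi(n)n$ of $\mc A_\loc$.

For $n=am$ as in \eqref{eq:xi} we have $f_{a,w\lambda-\lambda}(c)=\chi(n)$. To see this, pass to a
$z$-extension, so that $c$ is a cocycle for the torus $\mc G/\mc G_\Sc$. The pair
$(a,w\lambda-\lambda)$ maps to $(n,0)\in\mc K(\mc G/\mc G_\Sc)$, and Lemma \ref{lem:dual}(a) applies.
So twisting by $\chi$ corresponds to the isomorphisms $\Hs(c\varphi)\cong\Hs(\varphi)$ induced by
$\psi\mapsto c\psi$. The choice of the points $\varphi$ in \eqref{eq:main} does not matter here.
Indeed, transport by a $g\in\mc N$ that fixes $\eta$ and $\Sigma^+$ corresponds to conjugation by a
unit $fge_\lambda$ of $\mc H$.

(c) The algebra $\mc O(Y_\varphi)^{\mc W_\varphi}$ is central in $\Hs(\varphi)$, so a simple module
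determines a parameter up to conjugacy. By (a) it suffices to consider
$\pi\in\Pi(L,T,\theta)$. In the construction of that packet, $t\in T$ acts on $R$ as $\theta(t)$
times conjugation on the Deligne--Lusztig variety \cite[\S 3.4.4]{Kal1}, that is, as
$\theta(t)\omega(\Ad\,t)$. So $\theta$ occurs in $\mc F^L_x(\pi)$. By Proposition \ref{prop:xi} we
obtain the parameter of $\delta\theta$. This proves (c) up to the unramified quadratic character
$\delta|_T$.

To remove the twist we show that $\delta(X_\alpha)=1$. We may replace $G$ by the Levi subgroup in
which $L$ is maximal and $\Sigma=\{\pm\alpha\}$. Consider a simple $\mc H$-module that contains the
Steinberg character $\tau_{r_H}\mapsto-q_H^{-1/2}$ of $\mc H(W_\af,q_H)$. For $\alpha\in\Sigma^+$,
$X_\alpha$ acts on it by $q^{-m}$ in type $A_1^m$ and by $q^{-2m}$ in type $A_2^m$. By Lemma
\ref{lem:Jac} and Casselman's criterion, the corresponding representation is essentially
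square-integrable.

The correspondence of \cite[Theorem 1(e),(f)]{SX} attaches a discrete parameter to it, compatibly
with cuspidal supports. That parameter is nontrivial on $\mr{SL}_2(\C)$. So the parameter $\psi$ of
the cuspidal support satisfies $p_\alpha(\psi)p_{-\alpha}(\psi)=0$. But $X^\vee_\alpha(\psi)$ equals
$\delta(X_\alpha)q^{-m}$, respectively $\delta(X_\alpha)q^{-2m}$. Now \eqref{eq:cvee} forces
$\delta(X_\alpha)=1$.

Thus $\delta|_{W_\af}$ factors through $W_0$. In Proposition \ref{prop:refl} we may then extend it
trivially on $E^+$ instead of on $\Omega$, and with this choice $\delta|_T=1$.
\end{proof}

\subsection{Arbitrary depth}\label{par:depth}\

Assume the hypotheses of Theorem \ref{thm:2}. We use the following results of \cite{DF}. Let $\phi$
run over the conjugacy classes of restrictions to wild inertia of $G$-relevant parameters.
\begin{itemize}
\item The group $G_\phi^\vee=Z_{G^\vee}(\phi)$ is a Levi subgroup, dual to a quasi-split group
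$\mc G_\phi$. Some extension of $\phi$ to $\WF$ preserves a pinning of $G_\phi^\vee$. It gives an
embedding ${}^LG_\phi\to{}^LG$, which identifies the parameters of $G_\phi$ that are trivial on wild
inertia with the parameters of $G$ that extend $\phi$.
\item There is an equivalence
$\Rep(G)\cong\prod_\phi\prod_{i\in\mc I_\phi}\Rep^0(G_{\phi,i})$, where $\mc G_{\phi,i}$ is a twisted
Levi subgroup of $\mc G$ and an inner form of $\mc G_\phi$.
\item The set $\mc I_\phi$ is a torsor under the group $X_\phi$ of characters of
$\pi_0(Z(G_\phi^\vee)^\WF)$ that are trivial on $Z(G^\vee)^\WF$. Translation by an element of
$X_\phi$ changes $\mc G_{\phi,i}$ by the corresponding pure inner twist.
\end{itemize}
By definition, $\Rep(G)_{ns}$ corresponds to $\prod_{\phi,i}\Rep^0(G_{\phi,i})_{ns}$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Fix $\phi$, and let $\mc I_\phi^\vee$ be the set of characters of
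$\pi_0(Z(\bar G_\phi^\vee)^+)$ that extend $\zeta$. We first match $\mc I_\phi$ with
$\mc I_\phi^\vee$. A minimal Levi subgroup of $\mc G_\phi$ is a torus, which embeds in the
quasi-split inner form $\mc G^*$ of $\mc G$ \cite[\S 5.1]{Kal1}. So $\mc G_\phi$ is a twisted Levi
subgroup of $\mc G^*$. For $i\in\mc I_\phi$, choose the inner twist $\mc G^*\to\mc G$ so that it maps
$\mc G_\phi$ to $\mc G_{\phi,i}$ and is rational on $Z(\mc G_\phi)^\circ$. Its cocycle then lies in
$\mc G_\phi/Z(\mc G^*)$.

By Kottwitz's isomorphism the class of this cocycle is a character of finite order, which
restricts to the Kottwitz invariants of $\mc G$ and of $\mc G_{\phi,i}$. Glue it with $\zeta$ as in
Lemma \ref{lem:match}. This gives a $\zeta_i\in\mc I_\phi^\vee$ that pulls back to the Kottwitz
invariant of $\mc G_{\phi,i}$. Both sets are $X_\phi$-torsors, so we obtain a bijection
$i\mapsto\zeta_i$ with that property for all $i$. Apply Theorem \ref{thm:1} to each
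$(\mc G_{\phi,i},\zeta_i)$.

Let $\varphi:\WF\to{}^LG$ extend $\phi$. Giving a Levi subgroup in which $\varphi$ is discrete is
the same as giving a maximal torus $Z$ of $Z_{G^\vee}(\varphi)=Z_{G_\phi^\vee}(\varphi)$. The group
$J$ and the stabilizer of $Y_\varphi$ centralize $\phi$. So $\Hs(\varphi)$ is the same for ${}^LG$ and
for ${}^LG_\phi$. Two extensions of $\phi$ are $G^\vee$-conjugate only under elements of
$G_\phi^\vee$. Finally, $Z(\bar G_\phi^\vee)^+$ acts on each relevant $\rho$ by exactly one $\zeta_i$.
Hence $\mf B^\vee(G)_{ns}=\bigsqcup_{\phi,i}\mf B^\vee(G_{\phi,i})^0_{ns}$, with the same algebras
$\Hs(\mf s^\vee)$ on both sides.
\end{proof}

\section{An obstruction beyond the cuspidal level}\label{sec:ex}

Let $p$ be odd, let $D$ be the quaternion division algebra over $F$, and put
\[
G=\{(a,g)\in D^\times\times\mr{GL}_2(F):\mr{Nrd}(a)=\det g\}.
\]
We shall find a block whose Hecke algebra is the group algebra of the fundamental group of the
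Klein bottle. A Klein bottle also occurs in \cite{AP}, in a different role: there it is a space
of tempered representations of a quasi-split group.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Up to conjugacy, the only proper Levi subgroup is $L\cong D^\times\times F^\times$. For each of $G$,
$D^\times$ and $F^\times$, the quotient by the subgroup generated by the compact subgroups is cyclic.
Twisted group algebras of cyclic groups are commutative, which gives the claim on supercuspidal
blocks.

Let $F_2\subset D$ be unramified quadratic over $F$, with residue field $k_2$. Let $\Pi\in D$
normalize $F_2$, with $\Pi^2=\varpi$ a uniformizer of $F$. Let $T$ consist of the elements
$(a,\mr{diag}(x,y))\in G$ with $a\in F_2^\times$. Let $\chi$ be the quadratic character of
$k^\times$, and let $\theta_1$ be a character of $k_2^\times$ with
$\theta_1^{q-1}=\chi\circ N_{k_2/k}$. Define a character of $T_0$ by
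$\theta_0(a,x,y)=\theta_1(a)\chi(x)$.

No coroot is orthogonal to $\theta_0$, so $\theta_0$ is non-singular and $\mf H$ is empty. Each of
the two simple reflections multiplies $\theta_0$ by $\chi\circ N_{k_2/k}$. Hence
$N_G(\mc T)_{\theta_0}=T_0\rtimes\langle u,v\rangle$, with
\[
u=\big(1,\mr{diag}(\varpi,\varpi^{-1})\big),\qquad
v=\big(\Pi,\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)\big),\qquad
vuv^{-1}=u^{-1}.
\]
By Theorem \ref{thm:IM}, the corner of $\mc H_x=\mc A$ cut out by $\theta_0$ is
\[
B=\C\langle u^{\pm1},v^{\pm1}\rangle/(vu-u^{-1}v).
\]
So $B\Mod$ is a block of $\Rep^0(G)_{ns}$.

Put $B_0=\C[u^{\pm1},v^{\pm2}]$, and let $I(s,t)$ be coinduced from its character $u\mapsto s$,
$v^2\mapsto t$. The simple $B$-modules are the $I(s,t)$ with $s\ne\pm1$, and the characters
$S(s,z):u\mapsto s,\ v\mapsto z$ with $s=\pm1$. For $s=\pm1$ we have
$I(s,z^2)=S(s,z)\oplus S(s,-z)$. The algebra $B$ has two Morita invariant properties.
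\begin{enumerate}[(i)]
\item \emph{Two non-isomorphic simple modules have the same central character.} Indeed, the centre
lies in $B_0$, so $S(s,z)$ and $S(s,-z)$ will do.
\item \emph{Every nonzero finitely generated projective module $V$ maps onto every simple module.}
If $V$ has rank $r>0$ over $B_0$, then $\dim\Hom_B(V,I(s,t))=r$. The dimension of
$\Hom_B(V,S(s,z))$ is the rank of an idempotent matrix that depends continuously on
$z\in\C^\times$. So it is constant in $z$, and equal to $r/2$.
\end{enumerate}

Now consider any algebra $\mc H(\mf s^\vee,q^{1/2})$ for $G$. Its finite group $W_{\mf s^\vee}$ has
order at most two, so its 2-cocycle is trivial. It is thus an affine Hecke algebra of rank one with
positive parameters, or it is $\mc O(\mf s_L^\vee)\rtimes W_{\mf s^\vee}$ \cite[\S 8.1]{SX}. In the
second case with a free action, it is Morita equivalent to a commutative ring and (i) fails. In
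all other cases it contains a subalgebra $\C\times\C$, spanned by $1$ and the generator for the
nontrivial element of $W_{\mf s^\vee}$. Both characters of that subalgebra extend to characters of
the whole algebra. A primitive idempotent of $\C\times\C$ then generates a projective module that
violates (ii). This holds for left and for right modules.
\end{proof}

\appendix
\section{Extending characters of tori to their stabilizers}\label{sec:A}

Special cases of the results below are known by case-by-case arguments: see \cite{Spa} for Sylow
tori, and \cite[\S 4.5]{Kal2} and \cite[Appendices A--B]{SX} for the non-singular setting. We use
the formula of Langlands and Shelstad for the Tits cocycle to reduce to wreath products.

Let $K=\C$ and $\phi=\mr{id}$, or let $K=\bar k$ and let $\phi$ be the $q$-th power map. Let $\ms G$
be a pinned connected reductive $K$-group, on which $\phi$ acts through the split form. Let
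$\ms T$ be the pinned torus and $\ms A$ a finite group of pinned automorphisms. Put
$\ms N=N_{\ms G}(\ms T)\rtimes\ms A$ and $\ms W=\ms N/\ms T$, and let $n:\ms W\to\ms N$ be the Tits
section.

\begin{prop}\label{prop:A}
Every $w\in\ms W$ has a lift $\dot w$ such that, with $f=\Ad(\dot w)\circ\phi$:
\enuma{
\item The map $\ms N^f\to Z_{\ms W}(w)$ is surjective.
\item Every character of $\ms T^f$ extends to its stabilizer in $\ms N^f$.
}
If $w$ normalizes a standard parabolic subgroup with Levi factor $\ms L$, then $\dot w$ can be taken
in $(\ms T\cap\ms L_{\mr{der}})\,n(w)$.
\end{prop}
\begin{proof}
Let $T_1\subset\mr{SL}_2(K)$ be the diagonal torus, put
$n_1=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let
$N_1=T_1\langle n_1\rangle$. Let $\Psi$ be the set of positive roots, and put
\[
\mb N=N_1\wr\mr{Sym}(\Psi),\qquad\mb T=T_1^\Psi .
\]
The action of $\ms W$ on the roots gives a homomorphism to the group $\mb N/\mb T$ of signed
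permutations. Let $\mb N'$ be the pullback of $\mb N$ to $\ms W$. Let $\mb n(u)\in\mb N'$ be the lift
of $u\in\ms W$ whose entry at $\beta\in\Psi$ is $n_1$ if $u^{-1}\beta<0$, and $1$ otherwise. The entry
of $\mb n(u)\mb n(v)\mb n(uv)^{-1}$ at $\beta$ is $-1$ if $u^{-1}\beta<0$ and $(uv)^{-1}\beta>0$, and
$1$ otherwise. By \cite[Lemma 2.1.A]{LS}, $n(u)n(v)n(uv)^{-1}$ is the product of $\beta^\vee(-1)$ over
the same $\beta$. Hence
\[
\pi:\mb N'\to\ms N,\qquad(t_\beta)_\beta\,\mb n(u)\mapsto\prod\nolimits_\beta\beta^\vee(t_\beta)\,n(u)
\]
is a $\phi$-equivariant homomorphism.

Multiply $\mb n(w)$ by an element of $\{\pm1\}^\Psi$, so that the product of the entries along each
cycle of $w$ on $\Psi$ becomes $1$ or $n_1$. Call the result $\mb w$, and put $\dot w=\pi(\mb w)$ and
$\mb f=\Ad(\mb w)\circ\phi$. Cycles of roots that stay positive need no change, which gives the last
statement.

After conjugation in $\langle n_1\rangle\wr\mr{Sym}(\Psi)$, the element $\mb w$ is a product of blocks
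$y=(g,1,\dots,1)(1\,2\cdots d)$ with $g\in\{1,n_1\}$. The group
$B=\langle y,(n_1,\dots,n_1)\rangle$ is abelian and fixed by $\phi$. It maps onto the centralizer of
the signed cycle $y$, which has order $2d$. So the group of $\mb f$-fixed points in $N_1\wr S_d$ is
$C=SB$, where $S=(T_1^d)^{\mb f}$. Collecting equal blocks, we see that $\mb N^{\mb f}$ is a product
of groups $C\wr S_l$, and that it maps onto the centralizer of $w$ in $\mb N/\mb T$. This proves (a).

A character $\chi$ of $S$ has stabilizer $SB_\chi$ in $C$. It extends to that group: extend
$\chi|_{S\cap B}$ to the abelian group $B_\chi$, and glue. A character of $S^l$ is conjugate in
$C\wr S_l$ to a product $\prod_i\chi_i^{\otimes l_i}$ with pairwise non-conjugate $\chi_i$. Its
stabilizer is then $\prod_iC_{\chi_i}\wr S_{l_i}$. It extends to that group, by using one extension of
each $\chi_i$ and the trivial characters of the $S_{l_i}$. So every character of $\mb T^{\mb f}$
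extends to its stabilizer in $\mb N^{\mb f}$, and hence to its stabilizer in $\mb N'^{\mb f}$.

Finally, let $\chi$ be a character of $\ms T^f$, and let $\chi'$ be such an extension of
$\chi\circ\pi$. Every element of $\ms N^f_\chi$ has the form $t\pi(x)$, with $t\in\ms T^f$ and
$x\in\mb N'^{\mb f}$ fixing $\chi\circ\pi$. Since $\pi^{-1}(\ms T)=\mb T$, the formula
$t\pi(x)\mapsto\chi(t)\chi'(x)$ is well defined, and it is the required extension.
\end{proof}

\begin{cor}\label{cor:A}
Let $\ms G$ be a connected reductive $k$-group, $\ms T'$ a maximal $k$-torus, and $\ms A$ a finite
group of $k$-automorphisms that preserve a $k$-pinning. Every character of $\ms T'(k)$ extends to
its stabilizer in $N_{\ms G(k)\rtimes\ms A}(\ms T')$.
\end{cor}
\begin{proof}
The Frobenius map is $\tau\circ\phi$, where $\tau$ is a pinned automorphism of finite order that
commutes with $\ms A$. Let $w'$ be an element of the Weyl group that describes $\ms T'$. Apply
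Proposition \ref{prop:A} to $\langle\ms A,\tau\rangle$ and $w=w'\tau$. By Lang's theorem, an element
of $\ms G(\bar k)$ conjugates $\ms T^f$ to $\ms T'(k)$, and $\ms N^f$ to the normalizer of $\ms T'$ in
$\ms G(k)\rtimes\langle\ms A,\tau\rangle$.
\end{proof}

\begin{thebibliography}{AFMO}

\bibitem[AO]{AO} N. Abe, K. Ohara, \emph{Supercuspidal blocks and the local Langlands
correspondence}, arXiv:2610.27924.

\bibitem[AFMO]{AFMO} J. Adler, J. Fintzen, M. Mishra, K. Ohara, \emph{Structure of Hecke algebras
arising from types}, arXiv:2408.07801.

\bibitem[AMS]{AMS} A.-M. Aubert, A. Moussaoui, M. Solleveld, \emph{Affine Hecke algebras for
Langlands parameters}, arXiv:1701.03593.

\bibitem[AP]{AP} A.-M. Aubert, R. Plymen, \emph{A twisted Hecke algebra, then and now, and a Klein
bottle of tempered representations}, arXiv:2603.03027.

\bibitem[BK]{BK} C. Bushnell, P. Kutzko, \emph{Smooth representations of reductive $p$-adic groups:
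structure theory via types}, Proc. London Math. Soc. 77 (1998).

\bibitem[Car]{Car} R. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.

\bibitem[DF]{DF} J.-F. Dat, J. Fintzen, \emph{Parametrization and reduction to depth zero of
$\overline{\Z}[\frac1p]$-blocks of tame $p$-adic groups}, arXiv:2602.12333.

\bibitem[DeB]{DeB} S. DeBacker, \emph{Parameterizing conjugacy classes of maximal unramified tori
via Bruhat--Tits theory}, Michigan Math. J. 54 (2006).

\bibitem[DL]{DL} P. Deligne, G. Lusztig, \emph{Representations of reductive groups over finite
fields}, Ann. of Math. 103 (1976).

\bibitem[HSX]{HSX} D. Helm, M. Solleveld, Y. Xu, \emph{A generic categorical local Langlands
correspondence for quasi-split reductive groups}, arXiv:2606.10149.

\bibitem[HL]{HL} R. Howlett, G. Lehrer, \emph{Induced cuspidal representations and generalised
Hecke rings}, Invent. Math. 58 (1980).

\bibitem[Kal1]{Kal1} T. Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc.
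32 (2019).

\bibitem[Kal2]{Kal2} T. Kaletha, \emph{Supercuspidal L-packets}, arXiv:1912.03274.

\bibitem[Kal3]{Kal3} T. Kaletha, \emph{On the local Langlands conjectures for disconnected groups},
arXiv:2210.02519.

\bibitem[KP]{KP} T. Kaletha, G. Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge
University Press, 2023.

\bibitem[Kot]{Kot} R. Kottwitz, \emph{Isocrystals with additional structure II}, Compositio Math.
109 (1997); \emph{$B(G)$ for all local and global fields}, arXiv:1401.5728.

\bibitem[KS]{KS} R. Kottwitz, D. Shelstad, \emph{Foundations of twisted endoscopy}, Ast\'erisque
255 (1999).

\bibitem[LS]{LS} R. Langlands, D. Shelstad, \emph{On the definition of transfer factors}, Math.
Ann. 278 (1987).

\bibitem[Lus]{Lus} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math.
Soc. 2 (1989). The definition in \S\ref{par:def} is modelled on \S 5 of that paper and on
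V. Ginzburg, M. Kapranov, E. Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math.
128 (1997).

\bibitem[Mis]{Mis} M. Mishra, \emph{Comparing $p$-adic representations and Langlands parameters by
reduction to depth zero}, arXiv:2611.40645.

\bibitem[Mor1]{Mor1} L. Morris, \emph{Tamely ramified intertwining algebras}, Invent. Math. 114
(1993).

\bibitem[Mor2]{Mor2} L. Morris, \emph{Level zero $G$-types}, Compositio Math. 118 (1999).

\bibitem[MP]{MP} A. Moy, G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types},
Comment. Math. Helv. 71 (1996).

\bibitem[SX]{SX} M. Solleveld, Y. Xu, \emph{Hecke algebras and local Langlands correspondence for
non-singular depth-zero representations}, arXiv:2411.19846.

\bibitem[Sp\"a]{Spa} B. Sp\"ath, \emph{Sylow $d$-tori of classical groups and the McKay conjecture
I, II}, J. Algebra 323 (2010).

\bibitem[Yu]{Yu} J.-K. Yu, \emph{On the local Langlands correspondence for tori}, in: Ottawa
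lectures on admissible representations of reductive $p$-adic groups, Amer. Math. Soc., 2009.

\bibitem[Zhu]{Zhu} X. Zhu, \emph{Tame categorical local Langlands correspondence}, preprint, 2025.

\end{thebibliography}
\end{document}
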